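\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.1\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{definition}{Definition}[subsection]
\newtheorem{deflem}[definition]{Definition and Lemma}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{illust}[definition]{Illustration}
\newtheorem{rmk}[definition]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Grothendieck Rings of Modules via Indicator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuber proved that the model-theoretic Grothendieck ring of a module over any
unital ring is the integral monoid ring of $pp$-isomorphism classes of
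$pp$-definable sets, modulo the relations given by finite indices. We give a
short proof of this theorem, and hence of Prest's conjecture that the ring is
nontrivial. The proof treats all modules at once and replaces simplicial
homology by two elementary lemmas on indicator functions of cosets. The only
theorem used without proof is Baur--Monk quantifier elimination.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck ring $K_0(M)$ of Kraji\v{c}ek and Scanlon \cite{Kra} is the
universal way of counting the definable sets of a structure $M$ so that
disjoint unions, products and definable bijections are respected. It collapses
to zero as soon as some definable set is in definable bijection with itself
minus a point.

Prest conjectured that this never happens for a nonzero module, and Perera
\cite{Perera} confirmed it over semisimple rings. Kuber
\cite[Theorem 5.2.3]{Kuber} settled the conjecture by showing that, for every
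module $M$,
\[
K_0(M)\cong\mathbb Z[\mathcal X]/\mathcal J.
\]
Here $\mathcal X$ is the monoid of nonempty $pp$-definable sets up to
$pp$-definable bijection, and the ideal $\mathcal J$ records that a group is
the disjoint union of $k$ copies of any subgroup of index $k$. Kuber builds
invariants of definable sets from Euler characteristics of simplicial
complexes. Their additivity is proved by a double induction and their
multiplicativity by the Eilenberg--Zilber theorem. This is done first for
modules in which all indices of $pp$-definable subgroups are $1$ or $\infty$,
and the changes needed for other modules are then outlined. We know of no other
proof; the recent work \cite{BK1,BK2} on model-theoretic $K_1$ quotes the
result from \cite{Kuber}.

This paper gives a short proof of the full result (theorem \ref{MAIN}). The map
$\mathbb Z[\mathcal X]/\mathcal J\to K_0(M)$ is evident, and the task is to
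invert it. We write the indicator function of a definable set as an integer
combination of indicator functions of $pp$-definable cosets, and read the same
combination in $\mathbb Z[\mathcal X]/\mathcal J$. After one subdivision of the
cosets, all indices between the groups involved are $1$ or $\infty$ (lemma
\ref{REDUCE}). Every element of one of these groups is then a difference of two
points at which the combination is nonzero (lemma \ref{KEY}). For the zero
function, this shows that our recipe is well defined. For the indicator
function of a graph, it shows that the recipe respects definable bijections.
Nothing has to be proved about products, because the map being inverted is
already a ring homomorphism.

Several of the ideas have earlier sources. Extending an additive set function
by way of indicator functions is standard in the theory of valuations; see
Groemer \cite{Groemer}. Lemma \ref{REDUCE} is a stronger form of Kuber's
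passage to `discrete form' \cite[\S 5.1]{Kuber}. Lemma \ref{KEY} combines the
usual maximal-element argument for linear independence with the use of
Neumann's lemma by which Kuber finds the difference set of a `block'
\cite[\S 3.1]{Kuber}. Its application to graphs is close to Cohen's theorem
that a map whose graph is a boolean combination of cosets is piecewise affine
(\cite{Cohen}; see also \cite[\S 1.2]{IS}). What we add is to apply these
devices to signed sums of cosets, where one lemma yields both the existence of
the invariant and its preservation.

Section \ref{prelim} fixes the notation and states the theorem. The two lemmas
are proved in section \ref{additive}, where they are used to construct the
inverse map, and section \ref{mult} finishes the proof. Section \ref{appl}
deduces Prest's conjecture and compares our invariant with those of
\cite{Kuber}.

\section{Preliminaries}\label{prelim}

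\subsection{Grothendieck rings of structures}

Let $M$ be a first order structure. A definable set is a subset of some $M^n$,
$n\geq1$, defined by a formula with parameters. A bijection is definable if its
graph is. We write $\one_D$ for the indicator function of a set $D$.

\begin{definition}\label{K0}
The \textbf{Grothendieck ring} $K_0(M)$ is the abelian group with a generator
$[D]$ for each definable set $D$ and the relations
\begin{itemize}
\item $[D\cup E]=[D]+[E]$ if $D,E\subseteq M^n$ are disjoint,
\item $[D]=[E]$ if there is a definable bijection $D\to E$.
\end{itemize}
Its multiplication is given by $[D][E]=[D\times E]$, and its unit is the class
of a point.
\end{definition}

If $|M|\geq2$, any two definable sets have disjoint copies in a common power of
$M$. The definition is then a presentation of the ring completion of the
semiring of definable isomorphism classes, which is the form used in
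\cite{Kuber}. The presentation also makes sense for the zero module.

For comparison with modules, $K_0(M)$ is $\mathbb Z$ for the real field
\cite{Kra}, while it is zero for the $p$-adic fields \cite{CluHask} and for all
non-divisible ordered abelian groups \cite{BSV}.

\subsection{Definable sets in modules}\label{MTM}

From now on $M$ is a right module over a unital ring $\mathcal R$, in the
language with $0,+,-$ and a function symbol for each scalar.

\begin{definition}
A \textbf{$pp$-set} is a nonempty subset of some $M^n$ defined by a
$pp$-formula $\exists\overline y\,(\overline xA+\overline yB=\overline c)$,
where $A,B$ are matrices over $\mathcal R$ and $\overline c$ is a tuple from
$M$. A \textbf{$pp$-subgroup} is a $pp$-set which is a subgroup of $M^n$.
\end{definition}

Note that we exclude the empty set. A $pp$-set $P$ is a coset of the
$pp$-subgroup $P^\circ$ obtained by replacing $\overline c$ with $0$. The sets
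$M^n$ and all singletons are $pp$-sets. So are translates, products, coordinate
projections and nonempty finite intersections of $pp$-sets. All this is
immediate from the shape of the formulas.

\begin{theorem}[Baur--Monk; see \cite{Baur} or {\cite[Chapter 2]{Prest}}]
\label{BM}
Each definable subset of $M^n$ is a finite boolean combination of $pp$-subsets
of $M^n$.
\end{theorem}

We also need the simplest case of B.~H.~Neumann's covering lemma
\cite{Neumann}, whose classical proof we recall.

\begin{lemma}\label{NL}
An abelian group is not a union of finitely many cosets of subgroups of
infinite index.
\end{lemma}

\begin{proof}
Otherwise choose such a cover using as few distinct subgroups as possible, and
let $H$ be one of them. As $H$ has infinite index, some coset of $H$ is not a
member of the cover. It is disjoint from the other cosets of $H$, so it is
covered by finitely many cosets of the remaining subgroups. By translation, so
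is every coset of $H$. Hence $H$ can be eliminated from the cover, a
contradiction.
\end{proof}

\subsection{The monoid ring and the invariants ideal}

We follow the terminology of \cite{Kuber}. Two $pp$-sets, possibly in different
powers of $M$, have the same \textbf{colour} if there is a bijection between
them whose graph is a $pp$-set. Such bijections include translations and
permutations of coordinates, and are closed under inverses, composites and
products. The colours $[[P]]$ therefore form a commutative monoid $\mathcal X$,
with $[[P]]\,[[Q]]=[[P\times Q]]$ and the colour of a point as unit. It is
denoted by $\overline{\mathcal X}^*$ in \cite{Kuber}.

\begin{definition}
The \textbf{invariants ideal} $\mathcal J$ is the ideal of the monoid ring
$\mathbb Z[\mathcal X]$ generated by the elements
\[
[[P]]-[P^\circ:Q^\circ]\,[[Q]],
\]
where $Q\subseteq P$ are $pp$-sets and the index $[P^\circ:Q^\circ]$ is finite.
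We write $\cl P$ for the image of $[[P]]$ in
$\mathbb Z[\mathcal X]/\mathcal J$.
\end{definition}

Suppose that $H$ is a $pp$-subgroup of finite index $k$ in $P^\circ$, and that
$C_1,\dots,C_k$ are the cosets of $H$ contained in $P$. These cosets all have
the same colour, so
\begin{equation}\label{split}
\one_P=\one_{C_1}+\dots+\one_{C_k}
\qquad\text{and}\qquad
\cl P=\cl{C_1}+\dots+\cl{C_k}.
\end{equation}

Our goal in sections \ref{additive} and \ref{mult} is Kuber's theorem.

\begin{theorem}\label{MAIN}
Let $\mathcal R$ be any unital ring and $M$ any right $\mathcal R$-module. Then
$\cl P\mapsto[P]$ defines a ring isomorphism
$\mathbb Z[\mathcal X]/\mathcal J\to K_0(M)$.
\end{theorem}

\section{Additive Structure}\label{additive}

\subsection{Reduced sums}

A \textbf{formal sum} in $M^n$ is an element $s=\sum_Pc_PP$ of the free abelian
group on the $pp$-subsets of $M^n$. Its \textbf{terms} are the finitely many
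$P$ with $c_P\neq0$. We evaluate it in two ways:
\[
\one_s:=\sum_Pc_P\one_P\colon M^n\to\mathbb Z,
\qquad
\cl s:=\sum_Pc_P\cl P\in\mathbb Z[\mathcal X]/\mathcal J.
\]

\begin{definition}
A formal sum is \textbf{reduced} if $[P^\circ:P^\circ\cap Q^\circ]$ is $1$ or
infinite for every ordered pair $(P,Q)$ of its terms.
\end{definition}

\begin{lemma}\label{REDUCE}
For every formal sum $s$ there is a reduced formal sum $t$ with
$\one_t=\one_s$ and $\cl t=\cl s$.
\end{lemma}

\begin{proof}
For subgroups $H,K$ of $M^n$, write $H\preceq K$ if $[H:H\cap K]$ is finite.
This relation is reflexive, and it is transitive because
$[H:H\cap L]\leq[H:H\cap K]\,[K:K\cap L]$. Let $\mathcal H$ be the finite set
of groups $P^\circ$ with $P$ a term of $s$. For $H\in\mathcal H$ put
\[
H^*:=\bigcap\{L\in\mathcal H:H\preceq L\}.
\]
This is a $pp$-subgroup of finite index in $H$. If $H,K\in\mathcal H$ and
$H^*\preceq K^*$, then $H\preceq H^*\preceq K^*\preceq K$. Every $L$ in the
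intersection defining $K^*$ then occurs in the one defining $H^*$, so
$H^*\subseteq K^*$. Thus $[H^*:H^*\cap K^*]$ is always $1$ or infinite.

Replace each term $P$ of $s$ by the sum of the cosets of $(P^\circ)^*$
contained in $P$. The resulting formal sum $t$ is reduced, and by
\eqref{split} neither evaluation has changed.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{KEY}
Let $P$ be a term of a reduced formal sum $s$ in $M^n$, and let $h\in P^\circ$.
Then there is $x\in M^n$ such that $\one_s(x)\neq0$ and $\one_s(x+h)\neq0$.
\end{lemma}

\begin{proof}
Enlarging $P$ enlarges $P^\circ$, so we may assume that $P$ is maximal among
the terms under inclusion. If another term $Q$ meets $P$, then $P\cap Q$ is a
coset of $P^\circ\cap Q^\circ$, and $P\cap Q\neq P$ by maximality. Hence
$[P^\circ:P^\circ\cap Q^\circ]$ is not $1$, and so it is infinite.

By lemma \ref{NL}, translated from $P^\circ$ to $P$, the sets $P\cap Q$ and
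$(P\cap Q)-h$, for the terms $Q\neq P$, do not cover $P$. Choose $x\in P$
outside all of them. Then $x$ and $x+h$ lie in $P$ and in no other term, so
$\one_s(x)=\one_s(x+h)=c_P\neq0$.
\end{proof}

\subsection{The characteristic of a definable set}

We now attach an element of $\mathbb Z[\mathcal X]/\mathcal J$ to each
definable set. The first step is inclusion-exclusion.

\begin{lemma}\label{EXPAND}
For every definable $D\subseteq M^n$ there is a formal sum $s=\sum_Pc_PP$ such
that $\one_D=\one_s$ and $[D]=\sum_Pc_P[P]$ in $K_0(M)$.
\end{lemma}

\begin{proof}
The sets with this property include the $pp$-sets and $\emptyset$. They are
closed under disjoint unions and under differences $A\setminus B$ with
$B\subseteq A$. By theorem \ref{BM}, $D$ is a finite disjoint union of sets
$P\setminus(Q_1\cup\dots\cup Q_k)$, where $P$ and the $Q_i$ are $pp$-sets or
empty. For $k\geq1$ and $U=Q_1\cup\dots\cup Q_{k-1}$, such a set is obtained
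from $P\setminus U$ by removing its subset $(P\cap Q_k)\setminus U$. Induction
on $k$ finishes the proof.
\end{proof}

\begin{deflem}\label{CHAR}
For a definable set $D\subseteq M^n$, the element $\cl s$ is the same for all
formal sums $s$ with $\one_s=\one_D$. We call it the \textbf{characteristic} of
$D$ and denote it by $\Lambda(D)$. We have $\Lambda(P)=\cl P$ for every
$pp$-set $P$, and $\Lambda(D\cup E)=\Lambda(D)+\Lambda(E)$ for disjoint
definable $D,E\subseteq M^n$.
\end{deflem}

\begin{proof}
Suppose that $\one_s=\one_{s'}$. Lemma \ref{REDUCE}, applied to $s-s'$, gives a
reduced $t$ with $\one_t=0$ and $\cl t=\cl s-\cl{s'}$. By lemma \ref{KEY} with
$h=0$, the sum $t$ has no terms. Hence $\cl s=\cl{s'}$. For the last two
assertions, take $s=P$ and use $\one_{D\cup E}=\one_D+\one_E$ respectively.
\end{proof}

\subsection{Preservation of the characteristic}

A second application of lemma \ref{KEY} deals with definable bijections.

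\begin{theorem}\label{INV}
If there is a definable bijection $D_1\to D_2$, then
$\Lambda(D_1)=\Lambda(D_2)$.
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq M^{n_1}\times M^{n_2}$ be its graph. For $i=1,2$, the
projection $\pi_i$ onto $M^{n_i}$ maps $\Gamma$ bijectively onto $D_i$. By
lemmas \ref{EXPAND} and \ref{REDUCE} there is a reduced sum $\sum_Pc_PP$ with
\begin{equation}\label{graph}
\one_\Gamma=\sum_Pc_P\one_P.
\end{equation}

We claim that each $\pi_i$ is injective on each term $P$. Let $p,q\in P$
satisfy $\pi_i(p)=\pi_i(q)$, and put $h=q-p\in P^\circ$. Lemma \ref{KEY}
provides $x$ with $x,x+h\in\Gamma$. These points have the same image under
$\pi_i$, so $h=0$, proving the claim. Thus $P$ is the graph of a bijection
between the $pp$-sets $\pi_1(P)$ and $\pi_2(P)$, and
$\cl{\pi_1(P)}=\cl{\pi_2(P)}$.

A fibre of $\pi_i$ meets $\Gamma$, and each term $P$, in at most one point.
Summing \eqref{graph} over each fibre therefore gives
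$\one_{D_i}=\sum_Pc_P\one_{\pi_i(P)}$. By \ref{CHAR},
\[
\Lambda(D_1)=\sum_Pc_P\cl{\pi_1(P)}=\sum_Pc_P\cl{\pi_2(P)}=\Lambda(D_2).
\qedhere
\]
\end{proof}

\section{Multiplicative Structure}\label{mult}

\subsection{Computation of the Grothendieck ring}

Products enter only through the map from the monoid ring, for which they are
respected by definition.

\begin{proof}[Proof of theorem \ref{MAIN}]
Sets of the same colour are in definable bijection, so $[[P]]\mapsto[P]$ is a
well defined homomorphism from $\mathcal X$ to the multiplicative monoid of
$K_0(M)$. It extends to a ring homomorphism $\mathbb Z[\mathcal X]\to K_0(M)$.
If $Q\subseteq P$ and $[P^\circ:Q^\circ]=k$ is finite, then $P$ is a disjoint
union of $k$ translates of $Q$, so $[P]=k[Q]$. We obtain a ring homomorphism
\[
\theta\colon\mathbb Z[\mathcal X]/\mathcal J\to K_0(M),
\qquad\theta\cl P=[P],
\]
which is surjective by lemma \ref{EXPAND}.

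By \ref{CHAR} and \ref{INV}, the characteristic respects both relations in
definition \ref{K0}. It therefore induces an additive map
$\Lambda\colon K_0(M)\to\mathbb Z[\mathcal X]/\mathcal J$. The composite
$\Lambda\circ\theta$ fixes the elements $\cl P$, which generate
$\mathbb Z[\mathcal X]/\mathcal J$ as an abelian group. Hence
$\Lambda\circ\theta$ is the identity and $\theta$ is injective.
\end{proof}

The theory $T$ of $M$ satisfies $T=T^{\aleph_0}$ when every index of one
$pp$-subgroup in another is $1$ or infinite. All the generators of $\mathcal J$
are then zero, and we recover \cite[Theorem 4.1.2]{Kuber}.

\begin{cor}
If $T=T^{\aleph_0}$, then $K_0(M)\cong\mathbb Z[\mathcal X]$.
\end{cor}

\section{Applications}\label{appl}

\subsection{Prest's conjecture}

As in \cite[Corollary 5.2.11]{Kuber}, nontriviality is seen by keeping only the
finite colours.

\begin{cor}\label{PREST}
The ring homomorphism $\mathbb Z\to K_0(M)$ is a split embedding. In particular
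$K_0(M)\neq0$, and no definable set is in definable bijection with itself minus
a point.
\end{cor}

\begin{proof}
For a $pp$-set $P$, let $\varepsilon(P)=|P|$ if $P$ is finite and
$\varepsilon(P)=0$ otherwise. This depends only on the colour and is $1$ on a
point. It is multiplicative because $pp$-sets are nonempty. If $Q\subseteq P$
and $[P^\circ:Q^\circ]=k$ is finite, then either both sets are infinite or both
are finite with $|P|=k|Q|$; in each case $\varepsilon(P)=k\varepsilon(Q)$. By
theorem \ref{MAIN}, $\varepsilon$ induces a unital ring homomorphism
$K_0(M)\to\mathbb Z$, which is the required splitting. Finally, a definable
bijection $D\to D\setminus\{a\}$ with $a\in D$ would give $1=0$ in $K_0(M)$.
\end{proof}

\subsection{Remarks on the proof}

None of the following is needed above. We first identify the local
characteristics of \cite[\S 3]{Kuber} with our coefficients.

\begin{rmk}
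Suppose that $T=T^{\aleph_0}$. Every formal sum is then reduced, so by lemma
\ref{KEY} the functions $\one_P$ are linearly independent. Let $D$ be the union
of a finite family $\alpha$ of $pp$-sets. By inclusion-exclusion, the
coefficient of $\one_P$ in $\one_D$ is
\[
c_P=\sum_{\bigcap\beta\supseteq P}(-1)^{|\beta|-1}
   -\sum_{\bigcap\beta\supsetneq P}(-1)^{|\beta|-1},
\]
where $\beta$ ranges over the nonempty subsets of $\alpha$. The first sum is
$1$ if some member of $\alpha$ contains $P$, and $0$ otherwise. The second is
the Euler characteristic of Kuber's complex $\mathcal K^P(\alpha)$. Hence the
local characteristic $\kappa_P(\alpha)$ is $-c_P$. Its inclusion-exclusion and
product formulas follow by comparing coefficients in
$\one_{D\cup E}+\one_{D\cap E}=\one_D+\one_E$ and
$\one_{D\times E}(x,y)=\one_D(x)\one_E(y)$.
\end{rmk}

The discrete forms of \cite[\S 5.1]{Kuber} require commensurable groups to be
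equal. Reduced sums also constrain the pairs of groups for which only one of
the two indices is finite, and lemma \ref{KEY} depends on this.

\begin{illust}
Let $M$ be the $\mathbb Z$-module $\mathbb Q/\mathbb Z$, let
$h=(0,0,\frac12)$, and put
\[
P_1=M\times\{0\}\times\{0\},\qquad
P_2=\{0\}\times M\times\{\tfrac12\},\qquad
Q=\{0,h\}.
\]
No two of $P_1^\circ,P_2^\circ,Q^\circ$ are commensurable. For $s=P_1+P_2-Q$,
the function $\one_s$ is the indicator function of $(P_1\cup P_2)\setminus Q$,
and no two points of this set differ by $h\in Q^\circ$. The sum is not reduced,
since $[Q^\circ:Q^\circ\cap P_1^\circ]=2$. Lemma \ref{REDUCE} repairs it by
splitting $Q$ into its two points.
\end{illust}

Kuber asks at the end of \cite{Kuber} for other structures whose Grothendieck
rings can be found by a similar technique.

\begin{rmk}
Let $M$ be an abelian group with additional structure, and suppose that every
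definable subset of every $M^n$ is a finite boolean combination of cosets of
definable subgroups. Read `coset of a definable subgroup' for `$pp$-set'
throughout. The closure properties listed in section \ref{prelim} still hold,
and theorem \ref{BM} holds by assumption. We used nothing else about modules,
so theorem \ref{MAIN} and corollary \ref{PREST} hold for $M$ with the same
proofs. By Hrushovski and Pillay \cite{HP}, the assumption is satisfied
whenever the theory of $M$ is stable and one-based.
\end{rmk}

\end{document}
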